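# The Decidability Border for Parameterized Systems under Release-Acquire

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study safety verification under release-acquire (RA) for systems made of distinguished threads and an unbounded environment of identical threads without compare-and-swap (CAS). Godbole, Krishna and Meyer gave decision procedures for the case in which at most one distinguished thread has loops. We determine how far this can be extended. Safety is decidable exactly when at most three distinguished threads have loops and at most one of these uses CAS. The border is unaffected by the environment and by any number of loop-free threads with CAS. With two or three looping threads, the decidable cases are complete for the hyper-Ackermannian class $\mathbf F_{\omega^\omega}$.

## 1 Introduction

Release-acquire is the fragment of C++11 in which every store releases and every load acquires [14]. A thread that reads a value learns everything its writer knew. Until then it may lag arbitrarily far behind, and it may insert its own stores before stores that have long been executed. As a result, safety is undecidable even for finite-state programs [1], and one looks for classes of programs that can be verified.

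Godbole, Krishna and Meyer [10] proposed a scheme of such classes for parameterized systems. Their most general decidable class is the *leader setting*. It has one unrestricted thread, any number of loop-free threads, and an unbounded CAS-free environment. We show that two further CAS-free threads with loops can be added, and that the resulting class is the largest decidable one in the scheme.

**Problem Statement.** A system $\mathsf{env}\parallel\mathsf{dis}_1\parallel\dots\parallel\mathsf{dis}_n$ has $n$ distinguished threads and arbitrarily many environment threads that share one program. It is *unsafe* if, for some number of environment threads, a computation violates an assertion. A *signature* may restrict each program to be loop-free ($\mathsf{acyc}$), CAS-free ($\mathsf{nocas}$), or both. We call a distinguished thread *looping* if it is not restricted by $\mathsf{acyc}$.

**Justifying the Parameters.** The data domain is finite and part of the input. The environment must be CAS-free, since safety is undecidable already for $\mathsf{env}(\mathsf{acyc})$ [10]. Two parameters remain: the number $\ell$ of looping threads, and the number $c\le\ell$ of those that may use CAS.

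**Contributions.** We settle decidability for every signature.

**Theorem 1.** *Consider systems with $\ell$ looping threads, $c$ of which may use CAS, any number of loop-free distinguished threads, and a CAS-free environment.*

1. *If $\ell\le3$ and $c\le1$, safety is decidable. If moreover $\ell\ge2$, it is $\mathbf F_{\omega^\omega}$-complete.*
2. *If $\ell\ge4$ or $c\ge2$, safety is undecidable.*

*The lower bounds use neither the environment nor loop-free threads.*

| | $c\le 1$ | $c\ge2$ |
|---|---|---|
| $\ell=0$ | PSPACE-complete [10, 12] | – |
| $\ell=1$ | NEXPTIME-complete [10] | – |
| $\ell=2,3$ | **$\mathbf F_{\omega^\omega}$-complete** | **undecidable** |
| $\ell\ge4$ | **undecidable** | **undecidable** |

The first two rows are quoted for comparison, and our proofs do not use them.

*The Decision Procedure.* The main result is the upper bound. Section 4 removes the environment and the loop-free threads without changing $\ell$ or $c$. Section 5 treats an unrestricted *leader* together with two CAS-free *followers*. It replaces the RA memory by a table whose columns may be lost, and encodes this table into a lossy channel machine.

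*Lower Bounds.* Section 3 proves undecidability for two threads with CAS. Sections 6 and 7 supply the CAS-free lower bounds that complete the classification.

**Related Work.** Abdulla, Arora, Atig and Krishna [1] proved undecidability for four threads, two of them with CAS. They also proved a non-primitive-recursive lower bound for two CAS-free threads. Conrado and Pavlogiannis [8] proved undecidability without CAS, using six guesser and checker threads and further auxiliary ones. They obtain decidability when both the context switches and the read-modify-writes are bounded. Our upper bound restricts neither. Decidability is also known for variants of RA [13, 16]. Sections 3 and 6 adapt the channels of [1], and Section 7 adapts the channel of [8].

Cloning environment threads goes back to the copycat lemma of [9] and the infinite supply lemma of [10]. The pruning of dependency trees in Section 4.1 and the zones in Section 4.2 build on the compact computations and the timestamp abstraction of [10]. The rows of our table resemble load buffers [2] and thread potentials [13]. Scheduling the leader as early as possible is similar to the elimination of a perfect channel in [7].

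## 2 The Release-Acquire Semantics

### 2.1 Program Syntax

Fix finite sets $\mathsf{Var}$ of shared variables and $\mathsf{Dom}\ni0$ of values. A program is a finite automaton with transitions labelled $\mathsf{ld}(x,d)$, $\mathsf{st}(x,d)$ or $\mathsf{cas}(x,d,d')$. Some states are error states. The while-programs of [10] take this form after unfolding the registers and removing silent steps. This costs an exponential and preserves $\mathsf{acyc}$ and $\mathsf{nocas}$. Conversely, a looping while-program can run an automaton. The word *store* never refers to a CAS.

### 2.2 Computations

We use the declarative form of RA [14]. Consider a finite sequence of *events*, that is, occurrences of transitions, in which the events of each thread form a path from its initial state. The *messages* are the stores, the CASes, and one initial message of value $0$ per variable.

Each load or CAS $e$ has a *source* $\mathsf{src}(e)$, an initial or earlier message with the expected variable and value. The messages on each variable are totally ordered by $<$, with the initial one least.

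The *causal order* $\to$ is the transitive closure of thread order and the edges from sources to their readers. The set $\mathsf{past}(e)$ consists of the initial messages and the messages $m\to e$. These data form a *computation* if the following hold.

- **(Coh)** Let $e$ access $x$, and let $m\in\mathsf{past}(e)$ be on $x$. If $e$ reads, then $m\le\mathsf{src}(e)$. If $e$ writes, then $m<e$.
- **(At)** Every CAS is the immediate $<$-successor of its source.

The *history* of a thread consists of the initial messages, the messages it has written, and the pasts of its events so far. The equivalent operational semantics [10, 11] is obtained by taking ranks in $<$ as timestamps and the greatest messages of the history as the view.

We use the following immediate facts.

- Any reordering of a computation that respects $\to$ is a computation.
- If earlier events satisfy (Coh) and (At) holds, it suffices to check (Coh) for $e$ against the history of its thread before $e$.
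- Say that a set of messages is *dominated* by another if each of its members is $\le$ some member of the other. Then (Coh) for $e$ survives replacing $\mathsf{past}(e)$ by a set it dominates.
- Inserting a store at the top of the order, or immediately below another store, preserves (At).

### 2.3 Channel Machines

A *channel machine* is a finite automaton that sends to and receives from one initially empty FIFO channel. Reachability of a control state is undecidable [5]. If the channel may lose letters at any time, the problem is decidable [3] and $\mathbf F_{\omega^\omega}$-complete [6, 15]. This class is closed under complement and under elementary reductions [15].

## 3 Undecidability of $\mathsf{dis}_1\parallel\mathsf{dis}_2$

We first show why only one looping thread may use CAS.

**Theorem 2.** *Safety is undecidable for two unrestricted threads and four variables.*

**The ring.** Given a channel machine, thread 1 runs it, with the target as error state. It sends over a link $\alpha$ and receives from a link $\beta$. Thread 2 repeatedly receives a letter from $\alpha$ and sends it over $\beta$. Letters are non-zero values. Each link has its own variables $x,y$ and is implemented by

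$$
\begin{aligned}
\mathsf{send}(a)&=\mathsf{st}(x,a);\ \mathsf{st}(y,1),\\
\mathsf{receive}(a)&=\mathsf{cas}(x,a,0);\ \mathsf{ld}(y,0);\ \mathsf{cas}(y,1,0);\ \mathsf{ld}(x,0).
\end{aligned}
$$

*Proof of Theorem 2.* Let $x_k,y_k$ be the stores of the $k$-th send on a link. We show by induction that the CASes of the $k$-th completed receive read $x_k$ and $y_k$.

By (At), no message is the source of two CASes. So they read some $x_p$ and $y_q$ with $p,q\ge k$. If $p>k$, then $y_k$ is in the past of $\mathsf{ld}(y,0)$. Every earlier message of value $0$ on $y$ is initial or immediately follows some $y_i$ with $i<k$. It therefore lies below $y_k$, contradicting (Coh). Hence $p=k$. If $q>k$, the same argument applies to $x_{k+1}$ and $\mathsf{ld}(x,0)$.

Consequently, the $k$-th receive of thread 1 comes after its $k$-th send and returns the same letter. Thread 1 thus follows a run of the machine.

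Conversely, take a run and let thread 2 forward each letter at once. On each variable, order the stores as they were sent and put each CAS immediately above its source. Loads read the receiver's latest CAS on the variable, or the initial message if there is none. The receiver's past contains the sender's stores only up to the last one it has read. The past of $x_k$ or $y_k$ contains no CAS that read this or a later store. So (Coh) holds. ∎

## 4 Simplifying the System

**Theorem 3.** *Given a system with a CAS-free environment and at least one looping thread, one can compute in elementary time finitely many systems, one of which is unsafe if and only if the given system is. They consist of looping threads only and have the same $\ell$ and $c$.*

We may assume that only a looping thread has an error state. To arrange this, let each former error state store $1$ to a fresh variable. One looping thread may load this value from any of its states and move to a new error state. Theorem 3 then follows from Lemmas 4 and 5.

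*Remark.* We argue directly on RA rather than through the simplified semantics of [10]. As printed there, loading an environment message may raise a view into the gap between a CAS and its source. With an environment $\mathsf{st}(x,5)$ and a thread $\mathsf{st}(x,1);\mathsf{cas}(x,1,2)$, another thread could then load $1,5,2$ in this order, which RA forbids.

### 4.1 Removing the Environment

**Clones.** Let $m$ be a store of an environment thread. A *clone for $m$* is a fresh environment thread that repeats the events of that thread up to $m$, each directly after the original. Its loads have the same sources as the originals. Each of its stores except the last is placed immediately below the original and is never read.

The past of each cloned event is dominated by the past of the original. So (Coh) and (At) are preserved up to the last store, which we will place as needed.

**Shortcuts.** Suppose a distinguished thread has already read an environment message with variable $x$ and value $d$. We allow it to execute a transition $\mathsf{ld}(x,d)$ as $\mathsf{st}(x,d)$, and a transition $\mathsf{cas}(x,d,d')$ as $\mathsf{st}(x,d')$. Such an event is a *shortcut*.

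Let the system have $n$ distinguished threads and an environment program with $Q$ states. Put $K=|\mathsf{Var}||\mathsf{Dom}|$.

**Lemma 4.** *The system is unsafe if and only if an error is reachable with shortcuts, using at most $nKQ^K$ environment threads with at most $Q$ events each.*

*Proof.* **Removing shortcuts.** Let $e$ be a shortcut, justified by an earlier read of $m$. Add a clone for $m$ with last store $m'$. Its past is dominated by $\mathsf{past}(m)\subseteq\mathsf{past}(e)$.

If $e$ stands for a load, let $m'$ take the place of $e$ in $<$. Turn $e$ into a load of $m'$, and redirect the readers of $e$ to $m'$. If $e$ stands for a CAS, place $m'$ immediately below $e$ and turn $e$ into a CAS with source $m'$.

In both cases (At) holds, and $m'$ and $e$ satisfy (Coh). The other pasts are dominated by the old ones, identifying $m'$ with $e$ in the first case. Repeating this removes all shortcuts.

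**Making messages private.** Call a computation a *forest* if every environment thread ends with a store that is read exactly once, and none of its other stores is read. The parent of an environment thread is the thread that reads its last store.

Take a computation that reaches an error, and process its environment stores $m$ from last to first. Let $r_1,\dots,r_k$ be the current readers of $m$: the loads in execution order, followed by the CAS if there is one. Add $k$ clones for $m$. Place their last stores $m_1<\dots<m_k$ immediately above $m$, and let $r_i$ read $m_i$. This preserves (At).

If we identify the $m_i$ with $m$, each new past is dominated by the old one. So (Coh) can fail only if some $m_h$ with $h>i$ lies in $\mathsf{past}(r_i)$. This requires $r_h\to r_i$. For a load $r_h$, that contradicts the numbering. For a CAS $r_h$, it contradicts (Coh) for $r_i$ before the change.

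The clones read only messages earlier than $m$, so processed messages acquire no new readers. Finally, repeatedly delete environment threads none of whose stores is read. The result is a forest.

**Pruning.** Among the forests with shortcuts that reach an error, take one with the fewest environment events. It has three properties.

1. No environment thread visits a state twice before its last store. Otherwise, delete the events in between and the subtrees they read from.
2. The last stores $m$ of an environment thread and $m'$ of a proper descendant differ in variable or value. Otherwise, let $m'$ replace $m$, both in $<$ and as a source, and keep only the subtree of $m'$ from the tree of $m$. This is valid because $\mathsf{past}(m')\subseteq\mathsf{past}(m)$.
3. No distinguished thread reads two environment messages with the same variable and value. Otherwise, turn the later read into a shortcut and delete the tree of its source. A former load takes the place of its source in $<$, and a former CAS keeps its own place. Up to this identification, pasts only shrink.

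So each environment thread has at most $Q$ events and fewer than $Q$ children. Each branch has at most $K$ environment threads, and there are at most $nK$ trees. The bound follows. ∎

Shortcuts are implemented by tagging the values written by the environment, and recording in each distinguished thread the tagged pairs $(x,d)$ it has read. This preserves $\mathsf{acyc}$ and $\mathsf{nocas}$. By Lemma 4, the environment can then be replaced by $nKQ^K$ loop-free threads.

### 4.2 Removing the Loop-Free Threads

We now have a system without environment. Events of loop-free threads are called *auxiliary*. Their number is bounded by the total size $L$ of these threads. We will guess them in advance.

**Zones.** In a computation, a message is *special* if it is initial, auxiliary, or the source of an auxiliary event. For each special CAS, we also declare special the greatest message below it that is not a CAS. There are at most $|\mathsf{Var}|+4L$ special messages. Those written by looping threads are called *exported*.

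For a special message $s$, let $s'$ be the next special message on its variable, if there is one. The *zone* $s^+$ consists of the non-special messages above $s$ and below $s'$. By construction and (At):

**(Z)** If $s'$ is a CAS, then $s^+$ contains only CASes. If $s'$ is an auxiliary CAS, then $s^+$ is empty.

The *position* of a message is the message itself if it is special, and its zone otherwise. Positions are ordered by $s<s^+<s'$. The *profile* of a set of messages gives its greatest position on each variable. The profile of a message $m$ is that of $\mathsf{past}(m)\cup\{m\}$.

**Scenarios.** A *scenario* lists:

- the auxiliary events in execution order, with their sources;
- the special messages, with their order, variables, values, writers and kinds (initial, store or CAS);
- the profiles of the exported messages.

For an auxiliary event $a$, let $I(a)$ be the set of exported messages that reach $a$ by a causal path whose remaining events are all auxiliary. Put $I(s)=\{s\}$ for exported $s$ and $I(s)=\emptyset$ for initial $s$.

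The set $\mathsf{past}(a)$ consists of the initial messages, the members of $I(a)$ and their pasts, and the auxiliary messages that reach $a$ through auxiliary events only. So the scenario determines $I(a)$, the profile of $\mathsf{past}(a)$, and the profile of every special message.

A scenario is *admissible* if:

- its auxiliary events follow their programs;
- sources match in variable and value, and auxiliary sources precede their readers;
- every auxiliary CAS is the next special message after its source;
- every auxiliary event satisfies (Coh).

The last condition can be read off the profiles, since it only compares messages with special ones. The scenario of any computation is admissible, and the admissible scenarios can be enumerated in elementary time.

**The system $S_\sigma$.** For an admissible scenario $\sigma$, we keep only the looping threads. There is a variable $z_s$ for each zone $s^+$ and a flag $f_s$ for each exported $s$. A message of $s^+$ is represented on $z_s$ by the pair of its value and profile. The initial value $0$ and an extra value $\top$ differ from all pairs. Each thread keeps the profile $Z$ of its history in its control state.

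A load or store of $d$ on $x$ is simulated by choosing a special message $s$ on $x$ and one of the following blocks.

- *Read $s$.* Require that $s$ has value $d$ and $Z(x)\le s$. Load $1$ from the flags of all members of $I(s)$. Join the profile of $s$ into $Z$.
- *Read from $s^+$.* Require $Z(x)\le s^+$. Load a pair $(d,Z')$ from $z_s$ and join $Z'$ into $Z$.
- *Write $s$.* Require $Z(x)<s$ and set $Z(x):=s$. Require that $\sigma$ lists $s$ with this writer, kind and value, and with profile $Z$. Store $1$ to $f_s$.
- *Write into $s^+$.* Require $Z(x)\le s^+$ and set $Z(x):=s^+$. Store $(d,Z)$ to $z_s$. A store may use this block only if $s'$ is absent or not a CAS.

For a CAS, choose $s$ such that $s'$ is absent or not an auxiliary CAS. Read $s$ or from $s^+$, and then write into $s^+$ or write $s'$. The only access to $z_s$ is now a single CAS, placed after the flag loads and before the flag store. It expects $0$ when reading $s$, and the pair otherwise. It writes $\top$ when writing $s'$, and the pair otherwise.

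CAS-free threads remain CAS-free. The test $Z(x)<s$ ensures that each exported message is written at most once.

**Lemma 5.** *The system is unsafe if and only if $S_\sigma$ is unsafe for some admissible $\sigma$.*

*Proof.* Take a computation with scenario $\sigma$. Delete the auxiliary events and replace the others by their blocks. Order $z_s$ as follows: the initial message, the zone $s^+$, and then $\top$ if $s'$ is an exported CAS.

Causal paths through auxiliary events correspond exactly to flag loads. So the causal order between events of looping threads is unchanged, and each $Z$ is the true profile. The requirements of the blocks follow from (Coh) and (Z).

Condition (At) on $z_s$ is inherited, and so is (Coh) between members of $s^+$. A CAS that reads the initial message of $z_s$ has $Z(x)\le s$, so it has no other message on $z_s$ in its past. No access to $z_s$ has $\top$ in its past, as that would imply $Z(x)\ge s'$. Coherence on the flags is trivial. We obtain a computation of $S_\sigma$.

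Conversely, take a computation of $S_\sigma$. Only the last event of a block is ever read. We may therefore delete unfinished blocks and make the others contiguous. Replace each block by the event it simulates.

Execute each auxiliary event $a$ as soon as all of $I(a)$ has been written, breaking ties by the order in $\sigma$. Omit $a$ if this never happens. The sets $I(a)$ grow along auxiliary causal paths, so thread order is respected and sources precede their auxiliary readers. The flag loads ensure that sources also precede their other readers. Order the messages by position, and within $s^+$ as on $z_s$.

Again the causal order between events of looping threads is unchanged. By induction along the sequence, all profiles used are the true ones. Auxiliary events satisfy (Coh) by admissibility. For the other events, comparisons within a zone follow from (Coh) on $z_s$, and all other comparisons follow from the tests on $Z$.

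It remains to check (At). If $s'$ is an auxiliary CAS, no block writes into $s^+$. A CAS that writes into $s^+$ follows its source immediately, by (At) on $z_s$. If $s'$ is an exported CAS, only CASes write to $z_s$. None of them reads $\top$, so $\top$ is greatest on $z_s$, and $s'$ follows its source immediately. ∎

## 5 Safety Verification with a Leader and Two Followers

We now consider an unrestricted leader, thread $0$, and CAS-free followers, threads $1$ and $2$. For a follower $j$, write $\bar j=3-j$.

The idea is to postpone every event of a follower until the leader depends on it. The leader then sees all messages, so its CASes act at the top of the order. The views that the followers will pass through are kept in the two rows of a table.

### 5.1 The Table Semantics

A *table* has columns $1,\dots,n$. Column $k$ has an entry $T^j_k(x)$ for each follower $j$ and variable $x$. An entry is a value together with a subset of the marks $\{\mathsf{new},\mathsf{ldr},\mathsf{low}\}$.

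There are four pointers $p_1,p_2,q_1,q_2$ to columns. Follower $j$ reads in column $p_j$, and its next store reaches $\bar j$ in column $q_j$. The leader reads in the last column, where both rows always have the same values. Initially there is one column, with values $0$ and no marks.

Three rules change only the table.

- **Copy.** Append a copy of the last column, without marks.
- **Move.** Advance a pointer to the next column.
- **Lose.** Delete a column that is not last and carries no pointer.

The remaining rules execute a transition of a thread.

- **Leader.** A load or CAS requires the expected value in the last column. A store or CAS on $x$ performs Copy and puts the written value into both $x$-entries of the new column. A store marks both with $\mathsf{new}$ and $\mathsf{ldr}$.
- **Load.** Follower $j$ may execute $\mathsf{ld}(x,d)$ if $T^j_{p_j}(x)$ has value $d$.

For $\mathsf{st}(x,d)$, follower $j$ requires $q_j\ge\max(p_1,p_2)$. It chooses $h$ with $p_j\le h\le n$ and applies one of two rules. Overwriting an entry erases its marks.

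- **Hidden store.** Require that $h<n$, that $T^j_h(x)$ is $\mathsf{low}$, and that $T^j_{h+1}(x)$ is $\mathsf{new}$. For $p_j\le k\le h$, overwrite $T^j_k(x)$ by $d$ and mark it $\mathsf{low}$.
- **Exposed store.** Require that $h=n$, or that both $x$-entries of column $h+1$ are $\mathsf{new}$ and $\mathsf{ldr}$. Overwrite by $d$ the entries $T^j_k(x)$ with $p_j\le k\le h$ and $T^{\bar j}_k(x)$ with $q_j\le k\le h$. If $q_j\le h$, mark $T^{\bar j}_{q_j}(x)$ as $\mathsf{new}$. Add $\mathsf{low}$ to every $T^{\bar j}_k(x)$ with $k\le h$ and $k<q_j$.

A hidden store is placed below a store of the other follower, who can therefore never read it.

**Theorem 6 (Soundness and Completeness).** *The same triples of control states are reachable under RA and in the table semantics.*

### 5.2 Soundness

A *view* $V$ assigns to each variable $x$ a message on $x$. It *covers* a set of messages if every member $m$ on a variable $x$ satisfies $m\le V(x)$. Views are ordered pointwise.

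Along a run of the table semantics, we build a computation with the same transitions. We label each entry $T^j_k(x)$ by a message $V^j_k(x)$ of the same value, maintaining these invariants.

- **(I1)** $V^j_1\le\dots\le V^j_n$, and $V^1_n=V^2_n$ covers all messages.
- **(I2)** $V^j_k$ covers the past of each of its labels.
- **(I3)** $V^j_{p_j}$ covers the history of $j$, and $V^{\bar j}_{q_j}$ covers the stores of $j$.
- **(I4)** If $V^j_k(x)$ is initial or written by the leader, then $V^j_k(x)\le V^{\bar j}_k(x)$.
- **(I5)** The label of a $\mathsf{new}$ entry is a store, and is greater than the labels to its left for the same row and variable. The label of an $\mathsf{ldr}$ entry is written by the leader. The label of a $\mathsf{low}$ entry in row $j$ is strictly below some store of $\bar j$.

The invariants hold initially and are preserved by Copy, Move and Lose.

The leader reads greatest messages and places its own messages on top. This satisfies (Coh) and (At), and preserves the invariants.

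A load of follower $j$ reads $V^j_{p_j}(x)$. By (I2) and (I3), its past is covered by $V^j_{p_j}$. This gives (Coh) and preserves (I3).

Before a store of follower $j$, we have

$$V^j_{p_j}\le V^{\bar j}_{q_j}.\tag{1}$$

To see this, consider a label on the left. If it is a store of $j$, use (I3). If it is a store of $\bar j$, it is covered by $V^{\bar j}_{p_{\bar j}}$, again by (I3). Otherwise it is covered by $V^{\bar j}_{p_j}$, by (I4). Since $q_j\ge\max(p_1,p_2)$, (I1) gives (1).

Let $u$ be the new store. All overwritten entries receive the label $u$.

*Hidden store.* By (I5), some store $v$ of $\bar j$ and the store $w=V^j_{h+1}(x)$ both lie above $V^j_h(x)$. Insert $u$ immediately below $\min(v,w)$. Then $u<v\le V^{\bar j}_{p_{\bar j}}(x)\le V^{\bar j}_{q_j}(x)$.

*Exposed store.* If $h=n$, place $u$ on top. Otherwise, by (I4) and (I5), both $x$-entries of column $h+1$ are labelled by the same store. Insert $u$ immediately below it. In both cases $u$ lies above $V^1_h(x)$ and $V^2_h(x)$. After the update, $V^{\bar j}_{q_j}(x)$ equals $u$ if $q_j\le h$, and is greater otherwise.

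For either rule, (At) is preserved. Condition (Coh) follows from $u>V^j_h(x)\ge V^j_{p_j}(x)$, using the old labels.

In each overwritten row, $u$ lies strictly above the old label of column $h$ and, if $h<n$, strictly below that of column $h+1$. So labels only increase, (I1) and (I4) persist, and the surviving marks remain correct. The added marks are correct by the placement of $u$.

The old view $V^j_{p_j}$ covers $\mathsf{past}(u)$. This gives (I2) in row $j$, and by (1) also in row $\bar j$. Finally, $u$ is covered by the new $V^j_{p_j}$ and $V^{\bar j}_{q_j}$, so (I3) holds. ∎

### 5.3 Completeness

Fix a computation. As for causal memory [4], each thread $i\in\{0,1,2\}$ has a linear order $\prec_i$ on all events that extends $\to$ and satisfies

$$f\prec_i e\iff f\to e\qquad\text{for every event $e$ of thread $i$.}\tag{2}$$

To obtain it, go through the events $e$ of thread $i$. For each, list its causal predecessors not yet listed, in their original order, and then $e$. List the remaining events last.

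We will execute the events in the order $\prec_0$. The next lemma aligns the other two orders.

**Lemma 7.** *There are maps $\mathsf{col}_1,\mathsf{col}_2$ from events to some interval $\{2,\dots,M\}$ such that:*

- *(a) $\mathsf{col}_j$ is strictly increasing along $\prec_j$;*
- *(b) $\mathsf{col}_1(e)=\mathsf{col}_2(e)$ for events of the leader;*
- *(c) $\mathsf{col}_j(e)\le\mathsf{col}_{\bar j}(e)$ for events of follower $j$.*

*Proof.* Form a graph on the pairs $(e,j)$ with $j\in\{1,2\}$, identifying $(e,1)$ and $(e,2)$ for leader events. Draw an *order edge* from $(e,j)$ to $(f,j)$ if $e\prec_j f$. Draw a *crossing edge* from $(f,j)$ to $(f,\bar j)$ if $f$ belongs to follower $j$. It suffices to show that the graph is acyclic, since we can then number it topologically.

If $f$ belongs to follower $j$, then $e\prec_j f$ implies $e\to f$ by (2), and hence $e\prec_{\bar j}f$. Consider a path from a vertex of $e$ to a vertex of $f$ that contains an order edge and has no leader vertex in its interior. By induction on its length, $e\prec_j f$, where $j$ is the side on which its last edge ends.

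Crossing edges are never consecutive and never touch leader vertices. So a cycle without leader vertices would give $e\prec_j e$. A cycle with leader vertices would split into paths that each lead from a leader event to a strictly later one. Both are impossible. ∎

Give the initial messages column $1$ in both rows.

**The schedule.** We never use Lose. Before each event, let $g$ be the first leader event not yet executed. Use Copy to make $n=\mathsf{col}_1(g)-1$, or $n=M$ if there is no such $g$. By (2), all events executed before $g$ causally precede it. So their columns in both rows are at most $n$.

Before an event $e$ of follower $j$, move $p_j$ to $\mathsf{col}_j(e)$ and $q_j$ to $\mathsf{col}_{\bar j}(e)$. By (a), the pointers only advance. By (c), $q_j\ge p_j$.

We also have $q_j\ge p_{\bar j}$. This is clear if $\bar j$ has not moved. Otherwise, let $f$ be its last executed event. Then $e\not\to f$, so $f\prec_{\bar j}e$ by (2).

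**The invariant.** Let $V^j_k(x)$ now denote the greatest initial or executed message $m$ on $x$ with $\mathsf{col}_j(m)\le k$. We maintain the following.

- **(C1)** $T^j_k(x)$ has the value of $V^j_k(x)$.
- **(C2)** If $m=V^j_k(x)$ is a store not by $j$ and $\mathsf{col}_j(m)=k$, the entry is $\mathsf{new}$. It is also $\mathsf{ldr}$ if $m$ belongs to the leader.
- **(C3)** If $k\ge p_j$ and $V^j_k(x)$ is below an executed store of $\bar j$, the entry is $\mathsf{low}$.

These hold initially and are preserved by Move. They are preserved by Copy because the new column holds the greatest messages and is not the column of any executed message.

**Leader events.** By (2), the past of a leader event $g$ consists of all initial and executed messages. By (Coh), it reads the greatest one on its variable and writes above it. So the Leader rule applies. If $g$ writes, the rule creates column $\mathsf{col}_1(g)$ with the required contents.

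**Loads of a follower.** For an event $e$ of follower $j$, the initial and executed messages with $\mathsf{col}_j\le p_j$ are exactly $\mathsf{past}(e)$, by (2) and (a). Hence a load on $x$ has source $V^j_{p_j}(x)$, and Load applies.

**Stores of a follower.** Let $u$ be a store of $j$ on $x$. By the preceding observation and (Coh), $V^j_{p_j}(x)<u$. Let $h\ge p_j$ be maximal with $V^j_h(x)<u$.

Suppose $h<n$, and put $w=V^j_{h+1}(x)$. Then $w>u$ and $\mathsf{col}_j(w)=h+1>p_j$, so $w$ is neither initial nor written by $j$. Nor is $w$ a CAS. If it were, its source would have column at most $h$ in row $j$. This would give $\mathsf{src}(w)\le V^j_h(x)<u<w$, contradicting (At). So $T^j_{h+1}(x)$ is $\mathsf{new}$ by (C2).

*Case 1: $u<v$ for some executed store $v$ of $\bar j$.* Then $h<n$, and $T^j_h(x)$ is $\mathsf{low}$ by (C3). Apply Hidden store.

In row $j$, the message $u$ becomes the maximum exactly in columns $p_j,\dots,h$, and these entries are marked $\mathsf{low}$. In row $\bar j$, all columns from $p_{\bar j}$ on hold messages at least $v$. Since $q_j\ge p_{\bar j}$, this row needs no new values or marks. So (C1)–(C3) persist.

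*Case 2: otherwise.* Then $u$ is above all executed stores of both followers on $x$.

If $h<n$, the store $w$ therefore belongs to the leader. By (b), $V^{\bar j}_{h+1}(x)\ge w>u$. So this message also belongs to the leader, and by (b) it is at most $w$. Both entries of column $h+1$ thus hold $w$, and by (C2) they are $\mathsf{new}$ and $\mathsf{ldr}$. Exposed store applies, as it also does if $h=n$.

The message $V^{\bar j}_h(x)$ is either a follower's store or, by (b), at most $V^j_h(x)$. In both cases it is below $u$. So in both rows, the entries below $u$ are exactly those in columns up to $h$.

Hence the rule overwrites exactly the entries in which $u$ becomes the maximum, which gives (C1). It sets the one $\mathsf{new}$ mark that (C2) may require. It marks $\mathsf{low}$ every entry of row $\bar j$ that stays below $u$. Entries holding $u$ lie below no executed store of a follower, so (C3) holds too.

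This completes the proof of Theorem 6. ∎

### 5.4 Lossy Channel Encoding

*Proof of the upper bound in Theorem 1.* Add idle threads if necessary, so that there are a leader and two followers. Apply Theorem 3. For each resulting system, we simulate the table semantics by a lossy channel machine.

A letter consists of a column, the pointers it carries, and a bit saying whether it is last. There are exponentially many letters. The machine first sends the initial table.

Each rule other than Lose is a left-to-right finite-state transduction, which guesses $h$ and checks its requirements on the way. The machine applies a rule in one pass: it receives letters up to the one flagged as last, while sending the result. It completes the pass, and updates the control states, only if it has seen all four pointers.

If the last letter is lost, the pass never ends, because a new last letter is sent only after the old one is received. A completed pass has therefore read a subword of the previous output that contains the last column and all pointers. Such subwords are exactly the results of applying Lose.

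By Theorem 6, the machine reaches an error state if and only if the system does. An initial nondeterministic choice combines the finitely many machines. The whole reduction is elementary, so safety is in $\mathbf F_{\omega^\omega}$. ∎

## 6 Limits I: Hardness of $\mathsf{dis}_1(\mathsf{nocas})\parallel\mathsf{dis}_2(\mathsf{nocas})$

The matching lower bound is in essence the reduction of [1]. We include the short argument.

**Theorem 8.** *Safety for two CAS-free threads is $\mathbf F_{\omega^\omega}$-hard.*

*Proof.* Use the ring of Section 3 with one variable per link:

$$\mathsf{send}(a)=\mathsf{st}(x,a);\ \mathsf{st}(x,0),\qquad \mathsf{receive}(a)=\mathsf{ld}(x,a);\ \mathsf{ld}(x,0).$$

By (Coh), successive receives take their letters from strictly later sends. So the receives of thread 1 are matched, in strictly increasing order, with earlier sends of the same letters. Thread 1 therefore follows a run of the lossy machine.

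Conversely, given a lossy run, let thread 2 forward at once exactly those letters that are eventually received. Each variable has one writer, and its reader's past contains that writer's stores only up to the last one read. So (Coh) holds. ∎

## 7 Limits II: Undecidability with Four CAS-Free Threads

**Theorem 9.** *Safety is undecidable for four CAS-free threads and four variables.*

We use the idea of [8] that two receivers can keep each other from skipping the messages of two synchronized senders. Here one handshake per pair serves for both sending and receiving.

### 7.1 The Construction

Consider a deterministic automaton with a queue that initially holds one letter. Each step removes one letter and appends one or two. Such an automaton can simulate a Turing machine by rotating its tape, so state reachability is undecidable. We take the transition function to be total.

There are two teams $A$ and $B$, each with one thread on each of two sides. The *partner* $\bar t$ of a thread $t$ is the other thread of its team. Its *peer* $t^*$ is the thread of the other team on the same side. The threads of $A$ run the automaton. Those of $B$ output each letter they receive.

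Thread $t$ has a variable $x_t$. Values are pairs of a letter or $\#$ and a counter modulo $4$. We identify the initial value with $(\#,0)$. In round $k\ge1$, thread $t$ does the following.

1. Store $(\#,k)$ to $x_t$.
2. Load $(a,k)$ from $x_t$, for some letter $a$.
3. Load $(\#,k-1)$ from $x_{\bar t}$.
4. Process $a$ and send the output letters. The $l$-th letter $b$ that $t$ sends overall is sent by storing $(b,l)$ to $x_{t^*}$.

The threads of $A$ also have a round $0$, in which they send the initial letter. A thread of $A$ that is in the target state after round $R$ enters an error state on completing round $R+2$.

Write $u^t_k$ for the store in step 1 of round $k$, and $u^t_0$ for the initial message of $x_t$. Write $d^t_l$ for the $l$-th letter store on $x_t$.

### 7.2 Correctness of the Construction

**Lemma 10.** *Step 3 of round $k$ of $t$ reads $u^{\bar t}_{k-1}$. Step 2 reads some $d^t_p$ with $p\ge k$ and $p\equiv k\pmod 4$.*

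*Proof.* We prove the first claim by induction along the computation. Let the source be $u^{\bar t}_l$, so that $l\equiv k-1\pmod 4$. The previous round and (Coh) give $l\ge k-2$. If $l\ge3$, the partner has already read $u^t_{l-2}$, so $l\le k+2$. Hence $l=k-1$.

For the second claim, the sources in step 2 strictly increase, by (Coh) and the counters. ∎

*Proof of Theorem 9.* **From an error to a run.** Suppose a thread of $A$ completes round $R+2$. By Lemma 10, its partner has completed round $R$. Its peer has sent $R+2$ letters, so the peer's partner has also completed round $R$.

We show that step 2 of round $k\le R$ reads $d^t_k$. The induction follows the order

$$A_0,\ B_1,\ A_1,\ B_2,\ A_2,\ \dots\tag{3}$$

of the teams' rounds. By the hypothesis, the two threads of the other team have processed the same letters in their preceding rounds. These rounds contain their $k$-th sends, which thus occur in the same round $r$.

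Suppose $t$ reads $d^t_p$ with $p\ge k+4$. Two rounds contain at most four sends, so $d^t_p$ is sent in round $r+2$ or later. By Lemma 10, this send causally follows round $r$ of the sender's partner. Hence $d^{\bar t}_k$ is in the past of step 3 of round $k$ of $t$, which reads $u^{\bar t}_{k-1}$.

But $u^{\bar t}_{k-1}<d^{\bar t}_k$. For $k=1$ this is clear. For $k>1$, thread $\bar t$ read $d^{\bar t}_{k-1}$ after storing $u^{\bar t}_{k-1}$, so $u^{\bar t}_{k-1}<d^{\bar t}_{k-1}<d^{\bar t}_k$. This contradicts (Coh).

No letter is skipped in the first $R$ rounds, so the automaton reaches its target.

**From a run to an error.** Schedule the rounds as in (3), with the intended sources. Order the messages on $x_t$ by

$$u^t_0<u^t_1<d^t_1<u^t_2<d^t_2<\cdots,$$

omitting those that are never written. We must show that no message is in the past of an event that reads or writes a smaller one.

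Consider $u^t_l$. Such an event is either scheduled earlier or belongs to round $l$ of $\bar t$. There is no causal path between round $l$ of $t$ and round $l$ of $\bar t$.

Now consider $d^t_l$, sent by $s=t^*$ in round $r$. Let $F$ consist of:

- the events of $s$ from $d^t_l$ on;
- the events of $t$ from step 2 of round $l$ on;
- the events of $\bar s$ in rounds at least $r+2$;
- the events of $\bar t$ in rounds at least $l+2$.

We check that every reader of a store in $F$ lies in $F$. For $\#$-stores, this holds because a store from round $k$ is read in the partner's round $k+1$.

The letters sent within $F$ by $s$ have numbers at least $l$, and those sent by $\bar s$ have numbers at least $l+2$. So they are read within $F$. In (3), rounds $l$ and $l+2$ of the team of $t$ come after rounds $r$ and $r+2$ of the other team, respectively. So the letters sent within $F$ by $t$ and $\bar t$ are also read within $F$.

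Thus $F$ contains all causal successors of $d^t_l$. The events that read or write below $d^t_l$ are earlier sends of $s$, events of $t$ before step 2 of round $l$, and loads of $\bar t$ in rounds up to $l+1$. None of them is in $F$, so (Coh) holds. ∎

Threads may be idle, and a thread that is allowed to use CAS need not do so. Theorems 2, 8 and 9 therefore give all the lower bounds of Theorem 1.

## 8 Conclusion

Among the signatures of [10], the decidable ones are exactly those contained in

$$\mathsf{env}(\mathsf{nocas})\parallel\mathsf{dis}_1\parallel\mathsf{dis}_2(\mathsf{nocas})\parallel\mathsf{dis}_3(\mathsf{nocas})\parallel\mathsf{dis}_4(\mathsf{acyc})\parallel\dots\parallel\mathsf{dis}_n(\mathsf{acyc}).$$

In particular, the CAS-free parameterized problem raised in the conclusion of [10] is decidable precisely for up to three distinguished threads. Our procedure is optimal in its complexity class, but we have not tried to make it practical. The table semantics admits the usual backward search for lossy channel machines, which would be a natural starting point for a tool.

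## References

1. P. A. Abdulla, J. Arora, M. F. Atig, S. Krishna. Verification of programs under the release-acquire semantics. PLDI 2019.
2. P. A. Abdulla, M. F. Atig, A. Bouajjani, T. P. Ngo. A load-buffer semantics for total store ordering. *LMCS* 14(1), 2018.
3. P. A. Abdulla, B. Jonsson. Verifying programs with unreliable channels. *Inf. Comput.* 127(2), 1996.
4. M. Ahamad, G. Neiger, J. E. Burns, P. Kohli, P. W. Hutto. Causal memory: definitions, implementation, and programming. *Distrib. Comput.* 9(1), 1995.
5. D. Brand, P. Zafiropulo. On communicating finite-state machines. *J. ACM* 30(2), 1983.
6. P. Chambart, Ph. Schnoebelen. The ordinal recursive complexity of lossy channel systems. LICS 2008.
7. P. Chambart, Ph. Schnoebelen. Mixing lossy and perfect FIFO channels. CONCUR 2008.
8. G. K. Conrado, A. Pavlogiannis. On the decidability of verification under Release/Acquire. arXiv:2604.13683, 2026.
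9. J. Esparza, P. Ganty, R. Majumdar. Parameterized verification of asynchronous shared-memory systems. *J. ACM* 63(1), 2016.
10. A. Godbole, S. Krishna, R. Meyer. Safety verification of parameterized systems under release-acquire. arXiv:2101.12123, 2021.
11. J. Kang, C.-K. Hur, O. Lahav, V. Vafeiadis, D. Dreyer. A promising semantics for relaxed-memory concurrency. POPL 2017.
12. S. Krishna, A. Godbole, R. Meyer, S. Chakraborty. Parameterized verification under release acquire is PSPACE-complete. PODC 2022.
13. O. Lahav, U. Boker. What's decidable about causally consistent shared memory? *ACM TOPLAS* 44(2), 2022.
14. O. Lahav, N. Giannarakis, V. Vafeiadis. Taming release-acquire consistency. POPL 2016.
15. S. Schmitz. Complexity hierarchies beyond Elementary. *ACM Trans. Comput. Theory* 8(1), 2016.
16. A. K. Singh, O. Lahav. Decidable verification under localized release-acquire concurrency. TACAS 2024.
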